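\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Sph}{\mathbf S}
\newcommand{\Ball}{\mathbf B}
\newcommand{\Lab}{\operatorname{Lab}}

\title[Statistical hyperbolicity depends on the generating set]
{Statistical hyperbolicity of word metrics on abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

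\begin{document}

\begin{abstract}
We study the average distance between two points of a large sphere in an abelian-by-cyclic group. We prove that lattices in SOL, solvable Baumslag--Solitar groups and lamplighter groups are statistically hyperbolic, in the sense of Duchin, Leli\`evre and Mooney, for some finite generating sets and not for others. Statistical hyperbolicity is therefore not a property of groups. We also determine exactly which generating sets of these groups have the property. For a lattice in SOL, they are those whose word metric is roughly similar to the Riemannian distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $\Gamma$ be an infinite group with a finite symmetric generating set $S$, word metric $d_S$, and spheres $\Sph_n$ about the identity. Put
\[
E_n(\Gamma,S)=\frac1{|\Sph_n|^2}\sum_{x,y\in\Sph_n}\frac{d_S(x,y)}n\in[0,2].
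\]
Duchin, Leli\`evre and Mooney \cite{DLM} call the limit of this sequence the \emph{sprawl}, and they call $(\Gamma,S)$ \emph{statistically hyperbolic} when $E_n(\Gamma,S)\to2$. This holds for every $S$ in non-elementary hyperbolic groups \cite{DLM} and relatively hyperbolic groups \cite{OY}. These works leave open whether statistical hyperbolicity is always independent of $S$. We show that it is not.

Our groups are the finitely generated semidirect products $\Gamma=K\rtimes\Z$ with $K$ abelian. Write $t$ for the automorphism of $K$ by which $1\in\Z$ acts, and $h\colon\Gamma\to\Z$ for the projection, called the \emph{height}. Three numbers enter the statements.
\begin{itemize}
\item The \emph{growth rate} of $S$ is $\omega=\lim|\Sph_n|^{1/n}$.
\item The \emph{speed} of $S$ is $s=\max h(S)$.
\item The exponential of the algebraic entropy of $t$ is
\[
\lambda=\sup_{D\subset K\text{ finite}}\ \lim_{n\to\infty}|D+tD+\dots+t^{n-1}D|^{1/n}\in[1,\infty].
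\]
\end{itemize}
One has $\lambda>1$ exactly when $\Gamma$ has exponential growth, and $\lambda<\infty$ exactly when $K\otimes\Q$ has finite dimension (Lemma~\ref{lem:lambda}). For the lamplighter group $(\Z/q\Z)\wr\Z$ and for the Baumslag--Solitar group $\mathrm{BS}(1,q)$, with $q\geqslant2$, one has $\lambda=q$. For $\Z^m\rtimes_A\Z$, it is the Mahler measure of the characteristic polynomial of $A$ \cite{GBV}.

\begin{theorem}\label{th:depend}
Let $\Gamma=K\rtimes\Z$ with $1<\lambda<\infty$. Every finite subset of $\Gamma$ is contained in finite symmetric generating sets $S$ and $S'=S\cup\{\sigma^{\pm1}\}$ such that
\[
\lim_{n\to\infty}E_n(\Gamma,S)=2\qquad\text{and}\qquad\limsup_{n\to\infty}E_n(\Gamma,S')<2 .
\]
\end{theorem}

By \cite{BS}, the hypothesis holds for every finitely presented $K\rtimes\Z$ of exponential growth. The dependence on $S$ also occurs outside the solvable groups, for instance in $\mathrm{BS}(1,2)\times F_2$.

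\begin{corollary}\label{cor:product}
Let $\Gamma$ be as in Theorem~\ref{th:depend} and let $H$ be any finitely generated group. Then $\Gamma\times H$ is statistically hyperbolic for some finite generating sets and not for others.
\end{corollary}

Next we describe the generating sets of each kind. Call $\Gamma$ \emph{expansive} if $\lambda<\infty$ and $t$ has no eigenvalue of modulus one on $K\otimes\mathbb C$. The lamplighter groups, the groups $\mathrm{BS}(1,q)$ and the lattices of SOL are expansive. Every generating set satisfies $\omega\leqslant\lambda^s$, and statistical hyperbolicity turns out to be the case of equality.

\begin{theorem}\label{th:criterion}
Let $\Gamma=K\rtimes\Z$ have exponential growth, and assume that $\Gamma$ is expansive or that $\lambda=\infty$. Let $S$ be any finite symmetric generating set. If $\omega=\lambda^s$, then $(\Gamma,S)$ is statistically hyperbolic. Otherwise $\limsup E_n(\Gamma,S)<2$.
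\end{theorem}

For lattices the criterion has a metric form. A map $\phi$ between metric spaces is a \emph{rough similarity} if its image is coarsely dense and $|d(\phi(x),\phi(y))-\alpha\,d(x,y)|$ is bounded for some $\alpha>0$.

\begin{theorem}\label{th:sol}
Let $A\in\mathrm{SL}(m,\Z)$ have no eigenvalue of modulus one and lie on a real one-parameter group $(A^r)$. Let $\Gamma=\Z^m\rtimes_A\Z$, and let $d_G$ be any left-invariant Riemannian distance on $G=\R^m\rtimes\R$. Then $(\Gamma,S)$ is statistically hyperbolic if and only if the inclusion $(\Gamma,d_S)\to(G,d_G)$ is a rough similarity.
\end{theorem}

The case $m=2$ covers all lattices of SOL.

\subsection{Some context}

\subsubsection{Earlier work on sprawl}
The value of the sprawl of $\Z^2$ varies with $S$ \cite{DLM}, but it never equals $2$. Statistical hyperbolicity is known for Teichm\"uller space \cite{DDM} and for large classes of actions with a contracting element \cite{HY}.

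The closest result to ours is the theorem of \cite{DLM} that Diestel--Leader graphs are statistically hyperbolic. It provides one statistically hyperbolic generating set of each lamplighter group. The authors add that they know of no group of exponential growth with sprawl less than $2$. We shall see that $(\Z/2\Z)\wr\Z$ with its standard generators has sprawl $1+2/\sqrt5$ (Example~\ref{ex:lamp}).

Other properties of word metrics known to depend on the generating set are unbounded dead-end depth \cite{RW} and the existence of a growth gap for subgroups \cite{SY}.

\subsubsection{Comments on the proofs}
When $\omega=\lambda^s$, most of a sphere lies at nearly extreme heights, and a counting argument gives statistical hyperbolicity. This concentration in height was used for Diestel--Leader graphs in \cite{DLM}. Bounds for growth rates by Mahler measures are classical, see \cite{Br,BV}.

The obstruction comes from the following observation. If geodesic words for $x$ and $y$ lose time in the same way at the same height, then a single left translation shortens both words. The Cauchy--Schwarz inequality produces linearly many such coincidences, provided that $\Gamma$ grows faster than the semigroup spanned by the generators of maximal height.

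To compare these two growth rates we use a self-affine set attached to $S$. The alternative according to its interior is modelled on arguments for self-similar sets and tiles \cite{Sch,LW}. Obtaining a strict inequality of growth rates from a divergent series is a device familiar from \cite{DOP}. Finally, Theorem~\ref{th:sol} uses two results of Le Donne, Pallier and Xie \cite{LPX}, stated in \S\ref{subsec:LPX}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} sets up notation and counts the elements of given length and height. Section~\ref{sec:depend} proves Theorem~\ref{th:depend} and Corollary~\ref{cor:product}. Theorem~\ref{th:criterion} is proved in Section~\ref{sec:criterion} and Theorem~\ref{th:sol} in Section~\ref{sec:sol}. Section~\ref{sec:open} lists what is not settled here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The law of $\Gamma$ is $(k,j)(k',j')=(k+t^jk',j+j')$. We put $\kappa(k,j)=k$ and identify $k\in K$ with $(k,0)$. Then
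\begin{equation}\label{eq:product}
\kappa(g_1\cdots g_n)=\sum_{i=1}^n t^{h(g_1\cdots g_{i-1})}\kappa(g_i).
\end{equation}
In particular $K$ is a finitely generated module over the Noetherian ring $R=\Z[t^{\pm1}]$. We say that $K$ has \emph{finite rank} if $K\otimes\Q$ has finite dimension, that is, if $K$ is a torsion $R$-module.

Generating sets are finite and symmetric. We write $|g|=d_S(1,g)$, and $\Ball_n$ for the ball of radius $n$. The height of a word is the height of the element that it represents. Put
\[
S_+=\{\sigma\in S: h(\sigma)=s\},\qquad \omega_+=\lim_{n\to\infty}|S_+^n|^{1/n},
\]
where $S_+^n\subset\Sph_n$ is the set of products of $n$ elements of $S_+$. By submultiplicativity,
\begin{equation}\label{eq:fekete}
|\Sph_n|\geqslant\omega^n,\qquad|S_+^n|\geqslant\omega_+^n,\qquad1\leqslant\omega_+\leqslant\omega .
\end{equation}
If $\sum_{g\in\Gamma}y^{|g|}$ diverges for some $y>0$, then $\omega\geqslant1/y$. The letter $C$ denotes constants that may change from line to line.

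\subsection{Diffuse measures}

\begin{definition}
Assume $\omega>1$. A sequence of probability measures $\nu_n$ on $\Ball_n$ is \emph{diffuse} if
\[
\sup\{\nu_n(X):|X|\leqslant\beta^n\}\longrightarrow0\qquad\text{for every }0<\beta<\omega .
\]
We denote by $E(\nu_n)$ the mean of $d_S(x,y)/n$ for independent $x,y$ of law $\nu_n$.
\end{definition}

By \eqref{eq:fekete}, the uniform measures on spheres are diffuse. So are those on balls.

\subsection{A contracting completion}

\begin{lemma}\label{lem:model}
Let $K$ have finite rank. There are a locally compact abelian group $\Omega$ with an automorphism $t$, and a $t$-equivariant homomorphism $\pi\colon K\to\Omega$ with dense image, such that the following hold for every compact $Q\subset\Omega$ and every finite $D\subset K$.
\begin{enumerate}
\item\label{it:contract} Every neighbourhood of $0$ contains $t^nQ$ for all large $n$.
\item\label{it:poly} There is $C$ such that, for all $\ell\geqslant1$ and $L\geqslant0$, at most $C(\ell+L)^C$ elements of $\pi^{-1}(Q)$ are sums of at most $\ell$ terms $\pm t^{-i}d$ with $0\leqslant i\leqslant L$ and $d\in D$.
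\item\label{it:finite} If $t$ has no eigenvalue of modulus one on $K\otimes\mathbb C$, then only finitely many elements of $\pi^{-1}(Q)$ have the form $\sum_{i=0}^Lt^{-i}d_i$ with $L\geqslant0$ and $d_i\in D$.
\end{enumerate}
\end{lemma}

For the lamplighter group, $\Omega$ is a group of Laurent series. For $\mathrm{BS}(1,q)$ it is the group of $q$-adic numbers, and for a lattice of SOL it is the stable line of the monodromy.

\begin{proof}
The torsion subgroup $T$ of $K$ is a finitely generated $R$-module, so it is killed by an integer $N\geqslant1$. Put $M=K/NK$. Since $T\cap NK=0$, the group $K$ embeds in $(K\otimes\Q)\times M$. We complete the two factors separately.

Identify $K\otimes\Q$ with $\Q^m$. Choose $P\geqslant1$ such that the image of $K$ lies in $\Z[1/P]^m$. The latter group is discrete in
\[
\A=\R^m\times\prod_{p\mid P}\Q_p^m .
\]
Write $\A=\A^-\times\A^+$, where in each factor $\A^-$ corresponds to the eigenvalues of $t$ of absolute value less than one, and $\A^+$ to the others.

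Let $F$ be a finite subgroup of $M$ that generates it as an $R$-module. Put $M_+=\Z[t]F$ and $M_-=\Z[t^{-1}]F$. The subgroups $t^nM_+$, $n\in\Z$, exhaust $M$ and have finite successive quotients. Hence $\widehat M=\varprojlim M/t^nM_+$ is locally compact, $t$ contracts it, and the preimage in $M$ of a compact set lies in some $t^{-c}M_+$.

We claim that $M_-\cap t^{-c}M_+$ is finite. The module $M$ has a finite filtration with quotients $R/\mathfrak p$, for prime ideals $\mathfrak p$ containing $N$. Such a quotient is finite or isomorphic to $\mathbb F_p[t^{\pm1}]$. In either case, every finitely generated $\Z[t]$-submodule meets every finitely generated $\Z[t^{-1}]$-submodule in a finite set. This property passes to extensions because both rings are Noetherian, which proves the claim.

Let $\pi$ be the natural map $K\to\A^-\times\widehat M$ and let $\Omega$ be the closure of its image. Property \eqref{it:contract} is clear. Let $z$ be one of the elements counted in \eqref{it:poly} or \eqref{it:finite}. By the claim, its image in $M$ lies in a fixed finite set. Its component in $\A^-$ is bounded. Its $p$-adic components in $\A^+$ are bounded too, because the powers of $t^{-1}$ are bounded there and the norms are ultrametric.

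On the real factor of $\A^+$ we have $\|t^{-i}\|\leqslant C(1+i)^m$. So in case \eqref{it:poly} the remaining component of $z$ has norm at most $C\ell(1+L)^m$. In case \eqref{it:finite} the norms $\|t^{-i}\|$ decay geometrically, and this component is bounded. Both assertions now follow from the discreteness of $\Z[1/P]^m$ in $\A$.
\end{proof}

The group $\Gamma$ acts on $\Omega$ by $(k,j)\cdot\xi=\pi(k)+t^j\xi$. Let $\mu$ be a Haar measure on $\Omega$, and define $\lambda_0\geqslant1$ by $\mu(tX)=\mu(X)/\lambda_0$. We let $U$ denote an open, symmetric, relatively compact neighbourhood of $0$ with $tU\subset U$. By Lemma~\ref{lem:model}\eqref{it:contract}, $U$ can be chosen to contain any given compact set.

\subsection{Counting by height}

\begin{lemma}\label{lem:count}
Let $K$ have finite rank. For every generating set $S$ there is $C$ such that, for all $\ell\geqslant1$ and $j\in\Z$,
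\[
\bigl|\{g\in\Gamma:|g|\leqslant\ell,\ h(g)=j\}\bigr|\leqslant C\ell^C\lambda_0^{(s\ell+|j|)/2}.
\]
\end{lemma}

\begin{proof}
We may assume $|j|\leqslant s\ell$. Let $a$ and $b$ be the least and the greatest height of a prefix of a geodesic word for $g$. The height varies by at least $2(b-a)-|j|$ along this word. Hence
\[
b-a\leqslant L:=\lfloor(s\ell+|j|)/2\rfloor .
\]
Fix one of the at most $s\ell+1$ possible values of $a$. By \eqref{eq:product}, $k=t^{-a}\kappa(g)$ is a sum of at most $\ell$ terms $t^id$ with $0\leqslant i\leqslant L$ and $d\in\kappa(S)$.

The points $\pi(t^id)$, $i\geqslant0$, lie in a compact neighbourhood $Q$ of $0$. Choose a finite set $X$ with $Q+Q\subset Q+X$. As $\Omega$ is abelian, the $\ell$-fold sum of $Q$ is covered by at most $\ell^{|X|}$ translates of $Q$.

Next take a symmetric open set $W\ni0$ with $W+W\subset U$. A maximal disjoint family of sets $\xi+t^LW$, $\xi\in Q$, has at most $\lambda_0^L\mu(Q+U)/\mu(W)$ members, and the corresponding sets $\xi+t^LU$ cover $Q$. So $\pi(k)$ lies in one of $C\ell^C\lambda_0^L$ fixed translates of $t^LU$.

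If $\pi(k)$ and $\pi(k')$ lie in the same translate, then $t^{-L}(k-k')$ belongs to $\pi^{-1}(U+U)$ and is a sum of at most $2\ell$ terms $\pm t^{-i}d$ with $0\leqslant i\leqslant L$. By Lemma~\ref{lem:model}\eqref{it:poly}, each translate accounts for at most $C\ell^C$ values of $k$.
\end{proof}

\begin{lemma}\label{lem:lambda}
If $K$ has infinite rank, then $\lambda=\infty$. If $K$ has finite rank, then:
\begin{enumerate}
\item $\lambda=\lambda_0$, and $\omega\leqslant\lambda^s$ for every generating set;
\item\label{it:enlarge} every generating set is contained in a generating set of the same speed $s$ for which $\omega=\lambda^s$.
\end{enumerate}
In all cases, $\Gamma$ has exponential growth if and only if $\lambda>1$.
\end{lemma}

\begin{proof}
If $K$ has infinite rank, it contains an element $z$ with trivial annihilator in $R$. The sets $D=\{0,z,\dots,(q-1)z\}$ show that $\lambda\geqslant q$ for all $q$.

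Let $K$ have finite rank. Lemma~\ref{lem:count} gives $\omega\leqslant\lambda_0^s$. Note that
\begin{equation}\label{eq:D}
|D+tD+\dots+t^{n-1}D|=|(D\times\{1\})^n| .
\end{equation}
Since $D\times\{1\}$ lies in a generating set of speed one, we get $\lambda\leqslant\lambda_0$.

Given $s\geqslant1$, the density of $\pi(K)$ provides a finite set $D$ with $\overline U\subset\pi(D)+t^sU$. By induction, $U$ is covered by the sets $wU$ with $w\in(D\times\{s\})^n$. Each has measure $\lambda_0^{-sn}\mu(U)$, so $|(D\times\{s\})^n|\geqslant\lambda_0^{sn}$. The case $s=1$ gives $\lambda=\lambda_0$. Adding $(D\times\{s\})^{\pm1}$ to a generating set of speed $s$ gives \eqref{it:enlarge}.

The last assertion follows from \eqref{eq:D} and from $\omega\leqslant\lambda^s$.
\end{proof}

\section{Dependence on the generating set}\label{sec:depend}

In this section we give a sufficient condition and a necessary condition for statistical hyperbolicity, and deduce Theorem~\ref{th:depend}.

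\subsection{A sufficient condition}

\begin{proposition}\label{prop:yes}
Assume $1<\lambda<\infty$ and $\omega=\lambda^s$. Then $E(\nu_n)\to2$ for every diffuse sequence $(\nu_n)$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$ and consider
\[
X_n=\{g\in\Ball_n:|h(g)|\leqslant(1-\varepsilon)sn\},\qquad
X'_n=\{g:|g|\leqslant2(1-\varepsilon)n,\ |h(g)|\leqslant\varepsilon sn\}.
\]
By Lemma~\ref{lem:count}, both sets have at most $Cn^C\omega^{(1-\varepsilon/2)n}$ elements. Let $x,y$ be independent of law $\nu_n$. With probability tending to one, $x,y\notin X_n$ and $y\notin xX'_n$. Assume that this happens.

If $h(x)$ and $h(y)$ have opposite signs, then $d_S(x,y)\geqslant|h(x)-h(y)|/s\geqslant2(1-\varepsilon)n$. If they have the same sign, then $|h(x^{-1}y)|\leqslant\varepsilon sn$, and $x^{-1}y\notin X'_n$ gives the same lower bound. Thus $\liminf E(\nu_n)\geqslant2(1-\varepsilon)$.
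\end{proof}

\subsection{A necessary condition}
Here $K$ is arbitrary. Call a word in $S$ \emph{slack} if some shorter word has the same height, and \emph{taut} otherwise. Let $\tau_L$ be the number of elements of $\Gamma$ represented by taut words of length $L$.

\begin{lemma}\label{lem:taut}
One has $\limsup_L\tau_L^{1/L}\leqslant\omega_+$.
\end{lemma}

\begin{proof}
There is an integer $c$ such that every $j\in\Z$ is the height of a word of length at most $|j|/s+c$. Let $\sigma_1\cdots\sigma_L$ be taut and of nonnegative height. Then $\sum_i(s-h(\sigma_i))\leqslant sc$, so at most $sc$ letters lie outside $S_+$.

Given $\beta>\omega_+$, we have $|S_+^i|\leqslant C\beta^i$ for all $i$. Choosing first the exceptional letters and their positions, and then the values of the runs between them, we get at most $CL^{sc}\beta^L$ elements. The taut words of negative height are inverses of these.
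\end{proof}

\begin{proposition}\label{prop:no}
Assume $\omega>\omega_+$. Then $\limsup E(\nu_n)<2$ for every diffuse sequence $(\nu_n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:taut} we can fix $L$ such that
\[
\beta:=(\tau_L+2sL+1)^{1/L}<\omega .
\]
For each $x\in\Ball_n$ fix a geodesic word. Cut it into \emph{blocks} of length $L$, followed by a remainder of length less than $L$. The \emph{label} of a block is the pair $(j,u)$, where $u$ is the block read as a word and $j$ is the height of the prefix before it. There are at most $Jn$ possible labels, with $J=3s|S|^L$. Let $\Lab(x)$ be the set of labels of the slack blocks of $x$.

\medskip\noindent\emph{Step 1: common labels give shortcuts.} We claim that
\begin{equation}\label{eq:shortcut}
d_S(x,y)\leqslant2n-2\,|\Lab(x)\cap\Lab(y)|\qquad\text{for all }x,y\in\Ball_n .
\end{equation}
For each slack word $u$ fix a shorter word $\bar u$ of the same height. For each common label $(j,u)$, replace one block carrying that label by $\bar u$, both in the word of $x$ and in the word of $y$. All blocks start at the same heights as before. Since $K$ is abelian, \eqref{eq:product} shows that the new words represent $\gamma x$ and $\gamma y$ for one and the same element
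\[
\gamma=\sum_{(j,u)\in\Lab(x)\cap\Lab(y)}t^j\bigl(\kappa(\bar u)-\kappa(u)\bigr)\in K .
\]
Now $d_S(x,y)=d_S(\gamma x,\gamma y)\leqslant|\gamma x|+|\gamma y|$ gives \eqref{eq:shortcut}.

\medskip\noindent\emph{Step 2: most elements have many labels.} By \eqref{eq:product}, the element $x$ is determined by the following data:
\begin{enumerate}
\item its length and its remainder word;
\item for each block in order, its value in $\Gamma$ if it is taut, and its height if it is slack;
\item the multiset of the labels of its slack blocks.
\end{enumerate}
Indeed, the first two items give $h(x)$ and the starting heights of all blocks. They therefore give the contribution to $\kappa(x)$ of the taut blocks and of the remainder. The third item gives the contribution of the slack blocks.

The first item has at most $(n+1)|S|^L$ values, and the second at most $\beta^n$. If $|\Lab(x)|\leqslant\delta n$ with $0<\delta<1$, then the third has at most
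\[
\sum_{i\leqslant\delta n}\binom{Jn}i\binom ni\leqslant(eJ/\delta)^{2\delta n}
\]
values. Fix $\delta$ so small that $\beta\,(eJ/\delta)^{2\delta}<\omega$. As $(\nu_n)$ is diffuse, $|\Lab(x)|>\delta n$ with probability tending to one.

\medskip\noindent\emph{Step 3: conclusion.} For a label $\theta$ put $p_\theta=\nu_n\{x:\theta\in\Lab(x)\}$. By Step 2, $\sum_\theta p_\theta\geqslant\delta n/2$ for large $n$. For independent $x$ and $y$, the mean of $|\Lab(x)\cap\Lab(y)|$ is
\[
\sum_\theta p_\theta^2\geqslant\frac{(\delta n/2)^2}{Jn}=\frac{\delta^2n}{4J}.
\]
By \eqref{eq:shortcut}, $\limsup E(\nu_n)\leqslant2-\delta^2/(2J)$.
\end{proof}

In particular, if $\Gamma$ has exponential growth and $S$ has only one element of maximal height, then $(\Gamma,S)$ is not statistically hyperbolic. This applies to the usual generating sets of the lamplighter, Baumslag--Solitar and torus bundle groups.

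\subsection{Proofs of Theorem~\ref{th:depend} and Corollary~\ref{cor:product}}

\begin{proof}[Proof of Theorem~\ref{th:depend}]
By Lemma~\ref{lem:lambda}\eqref{it:enlarge}, the given finite set lies in a generating set $S$ with $\omega=\lambda^s$. Proposition~\ref{prop:yes} applies to $S$. Put $\sigma=(0,s+1)$ and $S'=S\cup\{\sigma^{\pm1}\}$. Then $S'_+=\{\sigma\}$, so $\omega_+(S')=1<\omega(S')$, and Proposition~\ref{prop:no} applies to $S'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Fix a generating set $S_H$ of $H$, with balls $\Ball^H_n$ and growth rate $\omega_H$. Take $S\subset S'$ as in the previous proof, with $s$ so large that $\lambda^s>\omega_H$. Equip $\Gamma$ with either of these sets. In both cases $\omega>\omega_H$.

Equip $\Gamma\times H$ with the union of the generating sets of the factors, so that lengths add. Its sphere of radius $n$ has at least $\omega^n$ points. For each $\varepsilon>0$, the number of those whose $H$-coordinate has length greater than $\varepsilon n$ is at most
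\[
\sum_{\varepsilon n<i\leqslant n}|\Ball_{n-i}|\,|\Ball_i^H|=o(\omega^n).
\]
Let $\nu_n$ be the law of the $\Gamma$-coordinate of a uniform point of this sphere. It follows that $E_n(\Gamma\times H)-E(\nu_n)\to0$. It also follows that
\[
\nu_n(X)\leqslant o(1)+|X|\,|\Ball^H_{\varepsilon n}|\,\omega^{-n}
\]
uniformly in $X\subset\Gamma$, for each $\varepsilon>0$. So $(\nu_n)$ is diffuse, and Propositions~\ref{prop:yes} and~\ref{prop:no} conclude the proof.
\end{proof}

\begin{example}\label{ex:lamp}
Let $\Gamma=(\Z/2\Z)\wr\Z$, generated by the switch of one lamp and the shift. Suppose that $x$ has $r$ lit lamps and height $j$. Let $L$ be the length of the smallest interval containing $0$, $j$ and the lit lamps. Then $|x|=r+2L-|j|$.

On $\Sph_n$ we thus have $r+L\leqslant n$, and at most $Cn^2\binom{L+1}r$ elements have given $L$ and $r$. Under this constraint, the exponential rate of $\binom Lr$ has a unique maximum, at
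\[
r=pL,\qquad L=\frac n{1+p},\qquad\text{where } p=\frac{3-\sqrt5}2 .
\]
Elements with $|j|=L$ attain this rate. So with probability tending to one, a uniform point of $\Sph_n$ satisfies these two equations and $|j|=L$, up to errors $o(n)$. The two signs of $j$ are equally likely. Given the interval, $j$, $r$ and the states of the two end lamps, the other lit lamps form a uniform subset of the interior of the interval.

Two independent points whose heights have opposite signs are therefore typically at distance $2n+o(n)$. If the signs agree, their lamps differ at $2p(1-p)L+o(n)$ sites spread over the whole interval, and their distance is $2L+2p(1-p)L+o(n)$. Hence the sprawl exists and equals
\[
1+\frac{1+p(1-p)}{1+p}=1+\frac2{\sqrt5}=1.894\ldots
\]
\end{example}

\section{The statistically hyperbolic generating sets}\label{sec:criterion}

We know that $\omega_+\leqslant\omega\leqslant\lambda^s$. In view of Section~\ref{sec:depend}, Theorem~\ref{th:criterion} amounts to showing that $\omega_+=\omega$ forces $\omega=\lambda^s$.

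\subsection{The case of infinite rank}

\begin{proposition}\label{prop:infinite}
If $\lambda=\infty$, then $\omega>\omega_+$ for every generating set.
\end{proposition}

\begin{proof}
Since $K$ is finitely generated and not a torsion module, there is a nonzero $R$-linear map $\varphi\colon K\to R$. By \eqref{eq:product}, the coefficients of the Laurent polynomials $\varphi(\kappa(w))$, $w\in S_+^n$, are bounded in absolute value by a constant $b$ independent of $n$. Choose $z\in K$ such that $\varphi(z)$ has a coefficient larger than $2b$. Choose an integer $r$ larger than the diameter of the support of $\varphi(z)$.

For $w\in S_+^n$ and $I\subset r\Z\cap[0,n)$ put
\[
g(w,I)=\Bigl(\kappa(w)+\sum_{i\in I}t^{si}z,\ sn\Bigr).
\]
Inserting a word for $z$ after the first $i$ letters of a word for $w$, for each $i\in I$, shows that $|g(w,I)|\leqslant n+|z|\,|I|$. The polynomials $t^{si}\varphi(z)$, $i\in r\Z$, have disjoint supports. By the choice of $z$, the element $g(w,I)$ therefore determines $I$, and then $w$. For $0<y<1$ we obtain
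\[
\sum_{g\in\Gamma}y^{|g|}\geqslant(\omega_+y)^n\bigl(1+y^{|z|}\bigr)^{n/r}.
\]
If $y$ is slightly smaller than $1/\omega_+$, the right-hand side is unbounded in $n$. Thus $\omega\geqslant1/y>\omega_+$.
\end{proof}

\subsection{The expansive case}
Assume that $\Gamma$ is expansive. The \emph{attractor} of $S$ is
\[
Y=\Bigl\{\sum_{i\geqslant0}t^{si}\pi(\kappa(\sigma_i)):\sigma_i\in S_+\Bigr\}\subset\Omega .
\]
These series converge uniformly, since their terms decay geometrically in the real factor and tend uniformly to zero in the non-Archimedean factors. Hence $Y$ is compact and nonempty. For every $n$ and every $X\subset\Omega$ we have
\begin{equation}\label{eq:attractor}
Y=\bigcup_{w\in S_+^n}wY,\qquad wX\subset Y+t^{sn}(X-Y)\quad(w\in S_+^n).
\end{equation}
Choose the neighbourhood $U$ so that it contains $Y$.

\begin{lemma}\label{lem:neighbours}
There is a finite set $\Phi\subset K$ such that, for all $n$ and all $w,w'\in S_+^n$ with $wU\cap w'U\ne\emptyset$, one has $w^{-1}w'\in\Phi$.
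\end{lemma}

\begin{proof}
The element $z=w^{-1}w'=t^{-sn}(\kappa(w')-\kappa(w))$ satisfies $\pi(z)\in U+U$. It has the form $\sum_{i=1}^nt^{-si}d_i$ with $d_i$ in the finite set $\kappa(S_+)-\kappa(S_+)$, which contains $0$. Apply Lemma~\ref{lem:model}\eqref{it:finite}.
\end{proof}

\begin{proposition}\label{prop:interior}
If $Y$ has nonempty interior in $\Omega$, then $\omega_+=\omega=\lambda^s$. If $Y$ has empty interior, then $\omega>\omega_+$.
\end{proposition}

\begin{proof}
In the first case, \eqref{eq:attractor} gives $0<\mu(Y)\leqslant|S_+^n|\lambda^{-sn}\mu(Y)$. Hence $\omega_+\geqslant\lambda^s$, and the three numbers are equal.

Assume that $Y$ has empty interior. Then the compact set $Z=Y+\pi(\Phi)$ is nowhere dense, so there is $k\in K$ with $\pi(k)\in U\setminus Z$. For large $j>0$, the element $g=(k,j)$ satisfies $g\overline U\subset U\setminus Z$. By \eqref{eq:attractor} and Lemma~\ref{lem:model}\eqref{it:contract}, there is $L\geqslant1$ such that
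\begin{equation}\label{eq:deep}
wU\subset U\quad\text{and}\quad\bigl(wU+\pi(\Phi)\bigr)\cap gU=\emptyset\qquad\text{for all }w\in S_+^n,\ n\geqslant L .
\end{equation}
For each positive multiple $n$ of $L$, let $W_n\subset S_+^n$ be a maximal subset such that the sets $wU$, $w\in W_n$, are pairwise disjoint. Lemma~\ref{lem:neighbours} and \eqref{eq:fekete} give $|W_n|\geqslant\omega_+^n/|\Phi|$. Put $\mathcal F=\bigcup_nW_ng$.

The sets $fU$, $f\in\mathcal F$, lie in $U$ by \eqref{eq:deep}. We claim that they are pairwise disjoint. This is clear for two elements of the same $W_ng$. Let $w\in W_n$ and $w'\in W_{n'}$ with $n'\geqslant n+L$, and suppose that $wgU$ meets $w'gU$. Write $w'=w_1w_2$ with $w_1\in S_+^n$ and $w_2\in S_+^{n'-n}$. Then
\[
w'gU\subset w_1w_2U\subset w_1U .
\]
So $wU$ meets $w_1U$, and $w^{-1}w_1\in\Phi$. Applying $w^{-1}$, we find that $gU$ meets $w_2U+\pi(\Phi)$. This contradicts \eqref{eq:deep} and proves the claim.

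By the claim, two equal products of elements of $\mathcal F$ have the same first factor. Since these elements have positive height, no nonempty product is trivial. So $\mathcal F$ freely generates a semigroup. Moreover
\[
\sum_{f\in\mathcal F}\omega_+^{-|f|}\geqslant\sum_{n}|W_n|\,\omega_+^{-n-|g|}=\infty .
\]
There are thus a finite set $\mathcal F_0\subset\mathcal F$ and $0<y<1/\omega_+$ with $\sum_{f\in\mathcal F_0}y^{|f|}>1$. By freeness,
\[
\sum_{\gamma\in\Gamma}y^{|\gamma|}\geqslant\sum_{i\geqslant1}\Bigl(\sum_{f\in\mathcal F_0}y^{|f|}\Bigr)^i=\infty ,
\]
so that $\omega\geqslant1/y>\omega_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
If $\omega=\lambda^s$, then $\lambda$ is finite and Proposition~\ref{prop:yes} applies. Otherwise $\omega>\omega_+$ by Proposition~\ref{prop:infinite} or Proposition~\ref{prop:interior}, and Proposition~\ref{prop:no} applies.
\end{proof}

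Propositions~\ref{prop:yes}, \ref{prop:no} and~\ref{prop:interior} also give a criterion that involves only the generators of maximal height.

\begin{corollary}\label{cor:interior}
Let $\Gamma$ be expansive and of exponential growth. Then $(\Gamma,S)$ is statistically hyperbolic if and only if the attractor of $S$ has nonempty interior in $\Omega$.
\end{corollary}

\section{Lattices in Sol-type groups}\label{sec:sol}

In this section we prove Theorem~\ref{th:sol}. The law of $G$ is $(v,r)(v',r')=(v+A^rv',r+r')$, and $h(v,r)=r$. Write $v=v^-+v^+$ along the contracting and expanding subspaces of $A$. In the proof of Lemma~\ref{lem:model} we may take $N=P=1$. Then $\pi(k)=k^-$, and $\Omega$ is the closure of $\pi(\Z^m)$ in the contracting subspace.

\subsection{Riemannian distances}\label{subsec:LPX}
The group $G$ is of Sol type in the sense of \cite{LPX}. By \cite[Theorem 1.2]{LPX}, the identity of $G$ is a rough similarity between any two left-invariant Riemannian distances. It is therefore enough to treat one of them.

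We choose a metric for which $r\mapsto(0,r)$ has unit speed and is orthogonal to $\R^m$. Then $h$ is $1$-Lipschitz, and on each \emph{vertical line} $\{v\}\times\R$ the distance is the difference of heights. The second result that we need is the following.

\begin{proposition}[{\cite[Corollary 4.2]{LPX}}]\label{prop:LPX}
There is $C$ such that for all $x,y\in G$ one can find three vertical segments $[x_i,y_i]$, $i=1,2,3$, with $x_1=x$, $y_3=y$, and
\[
d_G(y_1,x_2)\leqslant C,\qquad d_G(y_2,x_3)\leqslant C,\qquad\sum_{i=1}^3|h(x_i)-h(y_i)|\leqslant d_G(x,y)+C .
\]
\end{proposition}

We shall also use the elementary bound
\begin{equation}\label{eq:log}
d_G\bigl(1,(v,0)\bigr)\leqslant C\log(2+\|v\|).
\end{equation}
It follows by conjugating $v^-$ and $v^+$ into the unit ball with elements $(0,r)$.

\subsection{Comparison with word metrics}
One inequality holds for all generating sets.

\begin{lemma}\label{lem:lower}
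For every $S$ there is $C$ such that $d_G(1,g)\leqslant s|g|+C$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $g=(k,j)$. Inverting $g$ if necessary, assume $j\geqslant0$. Let $a$ and $b$ be the least and the greatest height of a prefix of a geodesic word for $g$. Cut this word at a prefix of height $a$ and at a prefix of height $b$. The absolute values of the heights of the three pieces add up to at least $2(b-a)-j$. In particular
\[
\eta:=s|g|-\bigl(2(b-a)-j\bigr)\geqslant0 .
\]
In a piece $u$ of nonnegative height, each letter outside $S_+$ contributes at least one to $s|u|-|h(u)|$. The same holds in a piece of negative height, with $S_+^{-1}$ in place of $S_+$.

So, apart from at most $\eta$ letters, the word consists of at most $\eta+3$ runs along which the height is strictly monotone. At most $2\eta+3$ letters can then start at any given height. Summing geometric series in \eqref{eq:product} gives
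\[
\|A^{-a}k^-\|+\|A^{-b}k^+\|\leqslant C(1+\eta).
\]
Now travel through the points $(0,0)$, $(0,a)$, $(k^-,a)$, $(k^-,b)$, $(k,b)$, $(k,j)$. The three vertical moves have total length $2(b-a)-j$, and the other two are bounded by \eqref{eq:log}. Hence
\[
d_G(1,g)\leqslant s|g|-\eta+C\log(2+\eta).
\]
The function $-\eta+C\log(2+\eta)$ is bounded above on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:upper}
If the attractor $Y$ has nonempty interior in $\Omega$, there is $C$ such that $s|g|\leqslant d_G(1,g)+C$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
We first show that for each $\rho$ there is $C_\rho$ such that
\begin{equation}\label{eq:vertical}
|(k,sn)|\leqslant n+C_\rho\qquad\text{whenever }n\geqslant0,\ \|k^-\|\leqslant\rho,\ \|A^{-sn}k^+\|\leqslant\rho .
\end{equation}
Choose $k_0\in\Z^m$ with $\pi(k_0)$ in the interior of $Y$. For large $l$, the element $f=(k_0,sl)$ maps $\{\xi\in\Omega:\|\xi\|\leqslant\rho\}$ into $Y$. Let $\gamma=(k,sn)$ be as in \eqref{eq:vertical}. Then $f\gamma\cdot0\in Y$. By \eqref{eq:attractor}, there is $w\in S_+^{n+l}$ with $f\gamma\cdot0\in wY$.

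The element $z=w^{-1}f\gamma$ has height zero, so it lies in $\Z^m$. It satisfies $z^-\in Y$ and
\[
z^+=A^{-s(n+l)}k_0^++A^{-sn}k^+-\sum_{i=1}^{n+l}A^{-si}d_i^+
\]
for some $d_i\in\kappa(S_+)$. Both components are bounded independently of $\gamma$, so $z$ lies in a fixed finite set. As $\gamma=f^{-1}wz$, this proves \eqref{eq:vertical}.

Next consider a vertical segment $[x,y]$, with $y=x\cdot(0,r)$ and $r\geqslant0$. The subgroup $\Z^m\rtimes s\Z$ is cocompact in $G$. Pick points $\tilde x,\tilde y$ in it at uniformly bounded distance from $x,y$. Then
\[
\tilde x^{-1}\tilde y=(v,r_1)(0,r)(v',r_2)=(v+A^{r+r_1}v',\ r+r_1+r_2),
\]
with $v,v',r_1,r_2$ bounded. If this element has negative height, it lies in a bounded set. Otherwise \eqref{eq:vertical} applies to it with a uniform $\rho$. In both cases $s\,d_S(\tilde x,\tilde y)\leqslant r+C$.

Apply this to the three segments that Proposition~\ref{prop:LPX} provides for the pair $1,g$. Points of $\Gamma$ at bounded $d_G$-distance are at bounded $d_S$-distance, so the triangle inequality gives the lemma.
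\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sol}]
Assume that $(\Gamma,S)$ is statistically hyperbolic. By Corollary~\ref{cor:interior} and Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $d_G-s\,d_S$ is bounded on $\Gamma\times\Gamma$. As $\Gamma$ is cocompact, the inclusion is a rough similarity.

Conversely, assume that $d_G-\alpha\,d_S$ is bounded. Lemma~\ref{lem:lower} gives $\alpha\leqslant s$. For $\sigma\in S_+$ we have $|\sigma^n|=n$ and $d_G(1,\sigma^n)\geqslant sn$, so $\alpha=s$.

By Lemma~\ref{lem:lambda}\eqref{it:enlarge}, there is a generating set $\tilde S$ of speed $s$ and growth rate $\lambda^s$. It is statistically hyperbolic by Proposition~\ref{prop:yes}. By the first part of the proof, $d_G-s\,d_{\tilde S}$ is bounded. Hence $d_S-d_{\tilde S}$ is bounded, and $S$ also has growth rate $\lambda^s$. Proposition~\ref{prop:yes} now applies to $S$.
\end{proof}

\section{Limitations and remaining questions}\label{sec:open}

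\subsection{Eigenvalues of modulus one}
Theorem~\ref{th:depend} needs no assumption on the eigenvalues of $t$, but our proof of Theorem~\ref{th:criterion} does. Suppose that $1<\lambda<\infty$ and that $t$ has an eigenvalue of modulus one, as for the companion matrix of a Salem polynomial. Then we have only shown that $\omega=\lambda^s$ is sufficient for statistical hyperbolicity and that $\omega=\omega_+$ is necessary. The missing ingredient is the finiteness in Lemma~\ref{lem:neighbours}.

\begin{question}
Does $\omega=\omega_+$ imply $\omega=\lambda^s$ in every finitely generated group $K\rtimes\Z$ with $K$ abelian?
\end{question}

\subsection{Final questions}
Proposition~\ref{prop:no} only bounds an upper limit.

\begin{question}
Does $E_n(\Gamma,S)$ converge for every generating set of an expansive group $\Gamma$?
\end{question}

Theorem~\ref{th:depend} shows that statistical hyperbolicity is not invariant under bi-Lipschitz equivalence of Cayley graphs. It does not decide the following weaker form of invariance.

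\begin{question}
Is the existence of a statistically hyperbolic generating set a quasiisometry invariant of finitely generated groups?
\end{question}

\end{document}
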